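\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{question}[lem]{Question}
\newtheorem{ex}[lem]{Example}
\newtheorem{para}[lem]{}

\newcommand{\s}{\mathfrak{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Df}{\mathsf{D}^{\mathrm f}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\rhom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\tri}{\trianglelefteq}
\newcommand{\ol}{\overline}
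\newcommand{\wt}{\widetilde}
\newcommand{\comp}{\widehat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NPic}{NPic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}

\title{Semidualizing modules and tensor products of rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{semidualizing complexes, determinantal rings, DG algebras, trivial extensions, seminormality}
\subjclass[2020]{Primary 13D09, 13C40; Secondary 13D05, 13F45, 13H15}

\begin{abstract}
We show that the semidualizing complexes over a Tor-independent tensor product of quotients of a complete regular local ring with algebraically closed residue field are exactly the tensor products of semidualizing complexes over the factors. This is used to describe all semidualizing modules and complexes over determinantal and ladder determinantal rings with arbitrary Noetherian coefficients; earlier descriptions cover modules, with coefficients in a normal domain. We also show that a local ring can have any positive number of semidualizing modules, that their reflexivity ordering can fail to be transitive, and that their multiplicities can differ from that of the ring.
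\end{abstract}

\maketitle

\section{Introduction}

Duality with respect to a canonical module and duality with respect to the ring itself are two cases of a single theory, which goes back to Foxby, Golod and Vasconcelos. Its basic objects are the \emph{semidualizing} modules: the finitely generated modules $C$ over a Noetherian ring $R$ for which homothety gives an isomorphism $R\simeq\rhom_R(C,C)$. The same condition defines semidualizing complexes~\cite{Ch}. We write $\s_0(R)$ for the set of semidualizing modules up to isomorphism, and $\s(R)$ for the set of semidualizing complexes up to isomorphism and shift. Both carry a reflexivity relation $\tri$, and $\approx$ denotes a bijection that preserves and reflects it; see~\ref{defs}.

These sets are finite when $R$ is local~\cite{NS2}, but they are rarely known. Sather-Wagstaff~\cite[(1.2),(4.5)]{SW} computed $\s_0(R)$ for a determinantal ring $R$ over a normal domain $A$: it is $\s_0(A)$ or $\s_0(A)\times\{0,1\}$. Sather-Wagstaff, Se and Spiroff~\cite{SSS1,SSS2} extended this to ladder determinantal rings over normal domains. Their proofs embed $\s_0(R)$ in the divisor class group, so they depend on normality and do not treat complexes. Our first result has neither limitation. For a graded ring $R=\bigoplus_{i\geq0}R_i$, let $\NPic(R)$ be the kernel of the map $\Pic(R)\to\Pic(R_0)$.

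\begin{thm}\label{thmA}
Let $A$ be a Noetherian ring with connected spectrum, $\X$ an $m\times n$ matrix of variables, and $R=A[\X]/I_{r+1}(\X)$ with $0<r<\min\{m,n\}$. Set $s=0$ if $m=n$ and $s=1$ otherwise. There are bijections
\[
\s_0(R)\approx\s_0(A)\times\{0,1\}^s\times\NPic(R),\qquad
\s(R)\approx\s(A)\times\{0,1\}^s\times\NPic(R).
\]
The group $\NPic(R)$ is trivial if and only if $A_{\mathrm{red}}$ is seminormal.
\end{thm}

Thus seminormality of $A_{\mathrm{red}}$ is the exact condition under which the description in~\cite{SW} persists. A disconnected spectrum is handled one component at a time. Theorem~\ref{global} gives the same bijections for ladder determinantal rings and polynomial rings.

The class group is replaced by the following theorem, proved in Section~\ref{sec3}. It puts no condition on the singularities of either factor.

\begin{thm}\label{thmB}
Let $Q$ be a complete regular local ring with algebraically closed residue field, and let $A,B$ be nonzero quotient rings of $Q$ with $\tor^Q_{\geq1}(A,B)=0$. The assignment $(X,Y)\mapsto X\lotimes_QY$ gives a bijection
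\[
\s(A)\times\s(B)\approx\s(A\otimes_QB).
\]
\end{thm}

For local algebras over a field, Altmann~\cite{Al} showed that the analogous map is well defined and injective; see also~\cite[(3.5)]{SSS1}. The new point is surjectivity.

We then turn to three questions from~\cite[(4.13),(2.5),(2.7)]{SW}. They are studied further in~\cite{CS,SW2}, and we know of no earlier answer to any of them.

\begin{question}\label{q}
Let $R$ be local. Is $\card\s_0(R)$ a power of $2$? Is $\tri$ transitive? Does every semidualizing module have the same multiplicity as $R$?
\end{question}

All three answers are negative, and the possible cardinalities can be determined completely.

\begin{thm}\label{thmC}
Let $k$ be a field.
\begin{enumerate}[\quad\rm(a)]
\item The values of $\card\s_0(S)$, for finite-dimensional local $k$-algebras $S$, are exactly $1$ and the positive even integers.
\item There is a finite-dimensional local $k$-algebra $S$ such that $\tri$ is not transitive on $\s_0(S)$.
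\item Every positive integer equals $\card\s_0(S)=\card\s(S)$ for some one-dimensional Cohen-Macaulay local ring $S$.
\item There is a finite-dimensional local $k$-algebra $S$ with a semidualizing module $C$ such that $\len(C)=\len(S)-2$.
\end{enumerate}
\end{thm}

Theorems~\ref{thmA} and~\ref{thmC} are proved in Sections~\ref{sec4} and~\ref{sec5}, respectively. Example~\ref{flat} shows that Theorem~\ref{thmB} has no analogue for general flat local homomorphisms. We do not know whether its hypothesis on the residue field is needed; the other two theorems have no such hypothesis.

\section{Background}

Rings are commutative and Noetherian, and complexes are indexed homologically.

\begin{para}\label{defs}
A complex $X$ has \emph{finite type} if each $\HH_i(X)$ is finitely generated and $\HH_i(X)=0$ for $i\ll0$. It is \emph{homologically finite} if, in addition, $\HH_i(X)=0$ for $i\gg0$. Over a local ring, Nakayama's lemma shows that a derived tensor product of nonzero complexes of finite type is nonzero.

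A homologically finite complex $C$ is \emph{semidualizing} if the homothety morphism $R\to\rhom_R(C,C)$ is an isomorphism. For two such complexes, $[C]\tri[C']$ means that $\rhom_R(C',C)$ has bounded homology and the biduality morphism $C'\to\rhom_R(\rhom_R(C',C),C)$ is an isomorphism. Products of sets carry the product relation, $\{0,1\}$ has its usual order, and any two elements of $\NPic(R)$ are declared related. As in~\cite{SW}, a map is \emph{order-respecting} if it preserves the relation, and \emph{perfectly} so if it also reflects it.

For a semidualizing module $C$, the \emph{Auslander class} $\cA_C$ consists of the modules $L$ such that $\tor^R_{\geq1}(C,L)=0$ and $L\to\rhom_R(C,C\otimes_RL)$ is an isomorphism. It contains $R$ and is closed under direct sums and summands. By adjunction, an $R$-algebra $S$ lies in $\cA_C$ exactly when $S\lotimes_RC$ is a semidualizing $S$-module.
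\end{para}

\begin{para}\label{facts}
We use the following known results.
\begin{enumerate}[\quad(a)]
\item Derived base change along a homomorphism $R\to S$ of finite flat dimension gives order-respecting maps $\s(R)\to\s(S)$ and $\s_0(R)\to\s_0(S)$. For a local homomorphism these are perfectly order-respecting injections. The semidualizing property descends along faithfully flat maps, and for homologically finite complexes it can be checked locally. See~\cite[(2.3),(4.5)--(4.9)]{FS1}.
\item One has $[C]\tri[C']$ if and only if $C\simeq C'\lotimes_RC''$ for a semidualizing complex $C''$, and then $C''\simeq\rhom_R(C',C)$; see~\cite[(3.1)]{FS1} and~\cite[(1.3)]{FST}.
\item Let $R$ be local. Then $\s(R)$ is finite~\cite{NS2} and $\tri$ is antisymmetric~\cite{ATY}. If $R$ is Cohen-Macaulay, then $\s(R)=\s_0(R)$, and if $R$ is Gorenstein, then $\s(R)=\{[R]\}$; see~\cite[(3.7),(8.6)]{Ch}. If $R$ is not Gorenstein and has a dualizing complex, then $\card\s(R)$ is even~\cite[(3.4)]{FS2}.
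\item Let $R$ be complete local, and let $K$ be the Koszul DG algebra on a sequence $\mathbf t$ in the maximal ideal. Then $K\otimes_R-$ gives a bijection from $\s(R)$ to the set $\s(K)$ of shift-isomorphism classes of semidualizing DG $K$-modules~\cite[(3.10)]{NS1}. If $\mathbf t$ is $R$-regular, this and (a) give $\s(R)\approx\s(R/(\mathbf t))$. In particular, $\s(R)\approx\s(R[\![\X]\!])$ by base change.
\end{enumerate}
\end{para}

\begin{para}\label{kunneth}
Let $Q$ be a regular ring of finite dimension. Let $A,B$ be $Q$-algebras such that $\tor^Q_{\geq1}(A,B)=0$ and $R=A\otimes_QB$ is Noetherian. For complexes $X$ over $A$ and $Y$ over $B$, set $X\boxtimes Y=X\lotimes_AR\lotimes_BY$. As a $Q$-complex this is $X\lotimes_QY$, so it is homologically finite when $X$ and $Y$ are. For homologically finite $X,X',Y,Y'$, the natural morphism
\[
\rhom_A(X',X)\boxtimes\rhom_B(Y',Y)\to\rhom_R(X'\boxtimes Y',X\boxtimes Y)
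\]
is an isomorphism. Indeed, this is clear when $X',Y'$ are bounded complexes of finite free modules. In general, replace them by hard truncations of degreewise finite free resolutions. Since $Q$ has finite global dimension, truncating far enough out does not change the homology of either side in a given degree.

This isomorphism is compatible with homothety and biduality. Hence $\boxtimes$ gives an order-respecting map $\s(A)\times\s(B)\to\s(R)$.
\end{para}

\begin{para}\label{dg}
Let $k$ be a field. By a \emph{finite DG algebra} we mean a graded-commutative DG $k$-algebra $A=\bigoplus_{i\geq0}A_i$ with $A_0=k$, $\partial(A_1)=0$ and $\dim_kA<\infty$. Let $\Df(A)\subseteq\D(A)$ consist of the DG modules of finite type. Each $X\in\Df(A)$ has a minimal semifree resolution, which is degreewise finite-dimensional and unique up to isomorphism. Set $\ol X=k\lotimes_AX$, viewed as a graded vector space, and let $P_X$ be its Hilbert series. A chain map $f$ of minimal semifree modules is bijective if and only if $\ol f$ is so. One has $P_{X\lotimes_AY}=P_XP_Y$. Call $X$ \emph{normalized} if its lowest nonzero homology is in degree $0$, that is, if $P_X$ is a power series with nonzero constant term. Inequalities of series are coefficientwise.

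Let $E_A$ be the normalized shift of $\Hom_k(A,k)$; it is semidualizing. For DG modules over finite DG algebras $A$ and $B$, we write $X\boxtimes Y$ for the DG module $X\otimes_kY$ over $A\otimes_kB$. Thus $E_{A\otimes_kB}\simeq E_A\boxtimes E_B$. The formula in~\ref{kunneth} holds here too. It shows, for homologically finite $X$ and $Y$, that $X\boxtimes Y$ is semidualizing if and only if $X$ and $Y$ are; see~\cite[(4.2)]{Al}.
\end{para}

\section{Semidualizing complexes as tensor products}\label{sec3}

Through Proposition~\ref{dgthm}, the field $k$ is algebraically closed, $A$ and $B$ are finite DG algebras, and $R=A\otimes_kB$. The factors of a semidualizing DG $R$-module $C$ will be found as direct summands of $C\lotimes_Bk$ and $k\lotimes_AC$. The first lemma says that divisibility by $E_B$ can be tested on a fibre.

\begin{lem}\label{divide}
Let $X\in\Df(R)$. Assume that $k\lotimes_AX$ is a direct summand in $\D(B)$ of $V\otimes_kE_B$, for a graded vector space $V$ of finite type. Then $X\simeq G\lotimes_BE_B$ for some $G\in\Df(R)$.
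\end{lem}

\begin{proof}
Let $\mathcal T$ consist of those $Y\in\D(B)$ such that $\rhom_B(E_B,Y)$ has finite type and the evaluation morphism $\rhom_B(E_B,Y)\lotimes_BE_B\to Y$ is an isomorphism. This is a thick subcategory. Since $E_B$ is finite-dimensional, $V\otimes_kE_B$ is both the sum and the product of a family of shifts of $E_B$. Hence $\rhom_B(E_B,V\otimes_kE_B)\simeq V\otimes_kB$, and $\mathcal T$ contains $V\otimes_kE_B$. So it contains $k\lotimes_AX$.

The powers of $A_{\geq1}$ form a finite filtration of $A$ whose quotients are finite-dimensional complexes of vector spaces. Thus $X=A\lotimes_AX$ is also in $\mathcal T$. Take $G=\rhom_B(E_B,X)$, and note that evaluation is $R$-linear.
\end{proof}

The second lemma is a Krull-Schmidt argument for DG modules whose homology may be unbounded.

\begin{lem}\label{split}
Let $M,N\in\Df(A)$, $G\in\Df(A\otimes_kA)$ and $V\in\Df(k)$ be normalized, with $M\boxtimes N\simeq G\otimes_kV$. There are normalized direct summands $X$ of $M$ and $Y$ of $N$ such that $P_XP_Y\leq P_G$.
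\end{lem}

\begin{proof}
Take all DG modules to be minimal semifree. Maps are chain maps of degree $0$.

Set $M^{(-1)}=M$. For $j\geq0$, choose among the normalized direct summands of $M^{(j-1)}$ one, $M^{(j)}$, whose degree $j$ component has least dimension. Then $M^{(i)}_j=M^{(j)}_j$ for $i\geq j$, so the composite projections $M\to M^{(i)}$ stabilize in each degree. Hence $X=\bigcap_jM^{(j)}$ is a normalized summand of $M$. If $X=X'\oplus X''$ with $X'_0\neq0$, the choice of $M^{(j)}$ forces $X''_j=0$ for each $j$. Thus $X$ is indecomposable.

The generalized eigenspaces of $f\in\End(X)$, formed degreewise, are DG submodules. So $f$ has a single eigenvalue $\epsilon(f)$, and $f$ is either bijective or degreewise nilpotent. Therefore $\End(X)$ is a local ring with residue map $\epsilon\colon\End(X)\to k$. Its radical acts nilpotently on the finite-dimensional space $X_0=\ol X_0$, and so kills some $v\neq0$. Choose $\xi\colon\ol X\to k$ of degree $0$ with $\xi(v)=1$. Then $\epsilon(f)=\xi(\ol f(v))$. Construct $Y,w,\eta$ from $N$ in the same way.

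For $f\in\End(X\boxtimes Y)$, set $\epsilon(f)=(\xi\otimes\eta)(\ol f(v\otimes w))$. We claim that $f$ is bijective if $\epsilon(f)\neq0$. Reduction along the first copy of $A$ gives an endomorphism $f'$ of $\ol X\otimes_kY$. Define $g\in\End(Y)$ by $g(y)=(\xi\otimes1)f'(v\otimes y)$. Since $\epsilon(g)=\epsilon(f)$, the map $g$ is bijective, and so is each $\ol g_j\colon\ol Y_j\to\ol Y_j$.

Reduction along the second copy of $A$ gives an endomorphism $f''=(f''_{ij})$ of $\bigoplus_{j\geq0}X\otimes_k\ol Y_j$. The block $f''_{jj}$ is a square matrix over $\End(X)$ whose image under $\epsilon$ is the matrix of $\ol g_j$; hence it is invertible. The entries of the other blocks are maps between distinct shifts of $X$. These shifts are nonisomorphic and have local endomorphism rings, so such maps lie in the radical of the category. Thus $(f''_{ij})_{i,j\leq n}$ is invertible for each $n$. This matrix agrees with $f''$ in degrees at most $n$. So $f''$ is bijective, and then so are $\ol f$ and $f$. This proves the claim.

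Now $X\boxtimes Y$ is a summand of $G\otimes_kV\cong G^a\oplus G'$, where $G'_0=0$. Its identity map is therefore a sum $f_1+\dots+f_a+h$, where each $f_i$ factors through $G$ and $\epsilon(h)=0$. Some $\epsilon(f_i)$ is nonzero. By the claim, $X\boxtimes Y$ is a summand of $G$, which gives the inequality.
\end{proof}

\begin{prop}\label{dgthm}
Every semidualizing DG $R$-module is isomorphic to $X\boxtimes Y$ for semidualizing DG modules $X$ over $A$ and $Y$ over $B$.
\end{prop}

\begin{proof}
Let $C$ be semidualizing and normalized. Set $E=E_R$ and $C'=\rhom_R(C,E)$. Up to shift, $\rhom_R(-,E)$ is vector space duality, so $\rhom_R(C',E)\simeq C$. The evaluation morphism is dual to the homothety morphism of $C$, so it is an isomorphism
\begin{equation}\label{ev}\tag{\ref{dgthm}.1}
C'\lotimes_RC\simeq E\simeq E_A\boxtimes E_B.
\end{equation}
In particular, $C'$ is normalized and $P_CP_{C'}=P_E=P_{E_A}P_{E_B}$.

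\emph{Step 1: the candidates.} Consider $K=C\lotimes_BC'$ as a DG module over $(A\otimes_kA)\otimes_kB$. By~\eqref{ev},
\[
k\lotimes_{A\otimes_kA}K\simeq(k\lotimes_AC)\lotimes_B(k\lotimes_AC')\simeq k\lotimes_A(C\lotimes_RC')\simeq\ol{E_A}\otimes_kE_B.
\]
Lemma~\ref{divide}, with $A\otimes_kA$ in place of $A$, gives $K\simeq G\lotimes_BE_B$. Since $P_K=P_CP_{C'}$, we have $P_G=P_{E_A}$. Applying $-\lotimes_Bk$ yields
\[
(C\lotimes_Bk)\boxtimes(C'\lotimes_Bk)\simeq(G\lotimes_Bk)\otimes_k\ol{E_B}
\]
over $A\otimes_kA$. Lemma~\ref{split} provides normalized summands $X$ of $C\lotimes_Bk$ and $X'$ of $C'\lotimes_Bk$ with $P_XP_{X'}\leq P_{E_A}$. By symmetry, there are normalized summands $Y$ of $k\lotimes_AC$ and $Y'$ of $k\lotimes_AC'$ with $P_YP_{Y'}\leq P_{E_B}$. Set
\[
Z=C'\lotimes_R(X\boxtimes Y),\qquad Z'=C\lotimes_R(X'\boxtimes Y').
\]
These are normalized, and $P_ZP_{Z'}\leq P_E^2$.

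\emph{Step 2: $Z\simeq E$.} The DG $A$-module $Z\lotimes_Bk\simeq((C'\lotimes_Bk)\lotimes_AX)\otimes_k\ol Y$ is a summand of $E_A\otimes_k\ol{E_B}\otimes_k\ol Y$, by~\eqref{ev}. Lemma~\ref{divide}, with $A$ and $B$ interchanged, gives $Z\simeq E_A\lotimes_AZ_1$ with $Z_1\in\Df(R)$. Since $E_A$ is normalized, $k\lotimes_AZ_1$ is a summand of
\[
\ol{E_A}\otimes_k(k\lotimes_AZ_1)\simeq k\lotimes_AZ.
\]
As before, $k\lotimes_AZ$ is a summand of $\ol X\otimes_k\ol{E_A}\otimes_kE_B$. Lemma~\ref{divide} now gives $Z_1\simeq F\lotimes_BE_B$ with $F\in\Df(R)$. Thus $Z\simeq E\lotimes_RF$, and likewise $Z'\simeq E\lotimes_RF'$. Here $F$ and $F'$ are normalized and $P_E^2P_FP_{F'}\leq P_E^2$. This forces $P_F=1$, so $F\simeq R$ and $Z\simeq E$.

\emph{Step 3: the conclusion.} The isomorphism $Z\to E$ is adjoint to a morphism $\psi\colon X\boxtimes Y\to\rhom_R(C',E)\simeq C$. It is the composite of $C'\lotimes_R\psi$ with~\eqref{ev}. So the cone $U$ of $\psi$ satisfies $P_{C'}P_U=0$, and $\psi$ is an isomorphism. It follows that $X$ and $Y$ are homologically finite, and they are semidualizing by~\ref{dg}.
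\end{proof}

\begin{para}\emph{(Proof of Theorem~\ref{thmB}.)}
Set $R=A\otimes_QB$. Let $k$ be the residue field of $Q$, and let $K\simeq k$ be the Koszul complex on a regular system of parameters. The map $\boxtimes$ is order-respecting by~\ref{kunneth}.

Suppose that $[X\boxtimes Y]\tri[X'\boxtimes Y']$. The functor $K\otimes_Q-\simeq k\lotimes_Q-$ turns $\boxtimes$ into $\otimes_k$. On complexes with degreewise finite homology it detects vanishing and boundedness of homology, by Nakayama's lemma. So~\ref{kunneth} shows that $\rhom_A(X',X)$ and $\rhom_B(Y',Y)$ have bounded homology. It also shows that both biduality morphisms are isomorphisms, because a tensor product of linear maps of nonzero vector spaces is bijective only if each factor is. Thus $\boxtimes$ is perfectly order-respecting. It is injective because $\tri$ is antisymmetric.

For surjectivity we pass to finite DG algebras, following the reduction in~\cite{NS2}. Choose DG $Q$-algebra resolutions $F\to A$ and $G\to B$ that are degreewise finite free, with $F_0=G_0=Q$. By Tor-independence, $F\otimes_QG$ resolves $R$. Let $\wt A$ be the soft truncation of $k\otimes_QF$ in degree $\dim Q$, and define $\wt B$ similarly. These are finite DG algebras, and there are quasi-isomorphisms of DG algebras
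\[
K\otimes_QA\leftarrow K\otimes_QF\to\wt A,\qquad
K\otimes_QR\leftarrow K\otimes_QF\otimes_QG\to\wt A\otimes_k\wt B,
\]
and similarly for $B$. Quasi-isomorphisms induce equivalences of derived categories that preserve semidualizing objects. By~\ref{facts}(d), the functors
\[
\Phi_A=\wt A\lotimes_F-,\qquad\Phi_B=\wt B\lotimes_G-,\qquad\Phi_R=(\wt A\otimes_k\wt B)\lotimes_{F\otimes_QG}-
\]
therefore induce bijections on $\s(-)$. Since $\Phi_R(X\boxtimes Y)\simeq\Phi_A(X)\boxtimes\Phi_B(Y)$, Proposition~\ref{dgthm} completes the proof.\qed
\end{para}

\begin{cor}\label{field}
If $A$ and $B$ are complete local $k$-algebras with algebraically closed residue field $k$, then $\s(A)\times\s(B)\approx\s(A\mathbin{\comp\otimes}_kB)$.
\end{cor}

\begin{proof}
Write $A$ and $B$ as quotients of $k[\![\X]\!]$ and $k[\![\mathbf Y]\!]$. Apply Theorem~\ref{thmB} to the quotients $A[\![\mathbf Y]\!]$ and $B[\![\X]\!]$ of $k[\![\X,\mathbf Y]\!]$, and use~\ref{facts}(d).
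\end{proof}

Algebraic closedness was used only in Lemma~\ref{split}. We leave the following open.

\begin{question}
Does Theorem~\ref{thmB} hold for every residue field?
\end{question}

\section{Analysis of determinantal rings}\label{sec4}

We first record what is needed from the computations over $\zz$ and over fields in~\cite{SW,SSS2}.

\begin{para}\label{adm}
Let $B=\bigoplus_{i\geq0}B_i$ be a graded normal domain with $B_0=\zz$. Call $B$ \emph{admissible} if there is an integer $s$ such that, for every field $F$, the ring $B_F=F\otimes_\zz B$ is a Cohen-Macaulay normal domain and
\[
\s_0(B)\approx\{0,1\}^s\approx\s_0(B_F).
\]
The ring $B$ and its semidualizing modules are torsion-free, hence flat, over $\zz$. So~\ref{kunneth} applies to $A\otimes_\zz B$ for every ring $A$.

Polynomial rings over $\zz$ are admissible with $s=0$. The ring $\zz[\X]/I_{r+1}(\X)$ is admissible, with $s$ as in Theorem~\ref{thmA}, by~\cite[(4.1),(4.2),(4.5)]{SW}. Ladder determinantal rings over $\zz$ are admissible by the main results of~\cite[\S3]{SSS2}, where $s$ is computed from the ladder and the size of the minors.
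\end{para}

\begin{thm}\label{global}
Let $B$ be admissible, $A$ a ring with connected spectrum, and $R=A\otimes_\zz B$. The assignment $(K,W,L)\mapsto L\otimes_R(K\boxtimes W)$ gives a perfectly order-respecting bijection
\[
\s(A)\times\s_0(B)\times\NPic(R)\to\s(R).
\]
It restricts to a bijection $\s_0(A)\times\s_0(B)\times\NPic(R)\to\s_0(R)$.
\end{thm}

The proof is in~\ref{pfglobal}, after three lemmas. The first is a variant of the gradability theorem for rigid modules in~\cite[(6.1)]{KMV}.

\begin{lem}\label{grade}
Let $k$ be an uncountable algebraically closed field, and let $S=\bigoplus_{i\geq0}S_i$ be a graded $k$-algebra with $S_0$ local and finite-dimensional. Every semidualizing module $C$ over $\comp S=\prod_iS_i$ is the completion of a finitely generated graded $S$-module.
\end{lem}

\begin{proof}
Let $\sigma_\lambda$ be the automorphism of $\comp S$ that multiplies $S_i$ by $\lambda^i$. Through these automorphisms the divisible group $k^\times$ acts on the finite set $\s_0(\comp S)$, and so it acts trivially. Fix $\lambda$ of infinite order and a $\sigma_\lambda$-semilinear bijection $\phi\colon C\to C$. It acts on each finite-dimensional space $C/S_{\geq n}C$. Let $C^\mu\subseteq C$ be the inverse limit of the generalized $\mu$-eigenspaces, and note that $S_iC^\mu\subseteq C^{\lambda^i\mu}$. The transition maps are surjective, so $C$ has generators $c_1,\dots,c_l$ with $c_j\in C^{\mu_j}$. Write $\mu_j=\nu_j\lambda^{d_j}$, with $\nu_j$ in a fixed set of coset representatives for $\langle\lambda\rangle$ in $k^\times$.

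Consider a relation $\sum_jx_jc_j=0$, where $x_j=\sum_ix_{ji}$ and $x_{ji}\in S_i$. Projecting to generalized eigenspaces in every $C/S_{\geq n}C$ gives $\sum_{\lambda^i\mu_j=\mu}x_{ji}c_j=0$ for each $\mu$. These relations are homogeneous elements of $\bigoplus_jS(-d_j)$, and their sum converges to the given one. Submodules of $\comp S^l$ are closed, so homogeneous relations generate all relations.
\end{proof}

\begin{lem}\label{local}
Let $B$ be admissible and $(A,\n)$ local. Let $T$ be the localization of $A\otimes_\zz B$ at $(\n,B_+)$ or, if $A$ is complete, the completion of this localization. Then $\boxtimes$ followed by base change to $T$ gives $\s(A)\times\s_0(B)\approx\s(T)$.
\end{lem}

\begin{proof}
Let $F$ be an uncountable algebraically closed field, and let $\comp{B_F}$ be the completion of $B_F$ at its graded maximal ideal. We first show that base change gives
\begin{equation}\label{fibre}\tag{\ref{local}.1}
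\s_0(B)\approx\s(\comp{B_F}).
\end{equation}
By~\cite[(3.12)]{SW}, localizing $B_F$ or $B_\qq$ at its graded maximal ideal gives a perfectly order-respecting bijection on $\s_0(-)$. With Lemma~\ref{grade} and~\ref{facts}(a),(c), this yields $\s(\comp{B_F})\approx\s_0(B_F)\approx\{0,1\}^s$. An order-respecting injection of $\{0,1\}^s$ into itself is an automorphism, so it suffices to prove injectivity in~\eqref{fibre}.

Prime numbers are prime elements of $B$, so $\Cl(B)\cong\Cl(B_\qq)$ by Nagata's theorem. Since $\s_0(B)\subseteq\Cl(B)$ by~\cite[(3.4)]{SW}, the map $\s_0(B)\to\s_0(B_\qq)\approx\s_0(B_{B_+})$ is injective. It factors through $\s_0(B_\fP)$, where $\fP=(p,B_+)$ and $p\geq0$ is the characteristic of $F$. The homomorphism $B_\fP\to\comp{B_F}$ is local of finite flat dimension, so~\ref{facts}(a) gives~\eqref{fibre}.

Assume next that $A$ and $T$ are complete with residue field $F$. Choose a surjection $Q_0\to A$ with $Q_0$ complete regular local, and write $B=\zz[\mathbf Y]/J$ with variables of positive degree. Set $Q=Q_0[\![\mathbf Y]\!]$ and $B'=Q/JQ$. The ring $B'$ is a completion of $Q_0\otimes_\zz B$, so it is flat over $Q_0$ and has finite flat dimension over $B$. Hence $A[\![\mathbf Y]\!]$ and $B'$ are Tor-independent over $Q$, with tensor product $T$. A regular system of parameters of $Q_0$ is $B'$-regular, with quotient $\comp{B_F}$. By~\ref{facts}(d) and~\eqref{fibre}, base change gives $\s(A)\approx\s(A[\![\mathbf Y]\!])$ and $\s_0(B)\approx\s(B')$. Theorem~\ref{thmB} settles this case.

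In general, choose a flat local homomorphism $A\to A'$ where $A'$ is complete with uncountable algebraically closed residue field~\cite[(0.10.3.1)]{EGA}. Let $T'$ be the corresponding complete ring, so that $T\to T'$ is flat and local. The previous case and~\ref{facts}(a) show that our map is a perfectly order-respecting injection. Let $C$ be semidualizing over $T$, and write
\[
T'\otimes_TC\simeq(T'\otimes_{A'}K')\lotimes_{T'}(T'\lotimes_BW)
\]
with $K'$ and $W$ semidualizing over $A'$ and $B$. Set $H=\rhom_T(T\lotimes_BW,C)$. By~\ref{facts}(b) we have $T'\otimes_TH\simeq T'\otimes_{A'}K'$, so $H$ is homologically finite. Using the projection $T\to A$, set $K=A\lotimes_TH$. Then $A'\otimes_AK\simeq K'$, so $K$ is semidualizing. The image of $(K,W)$ and the class of $C$ agree in $\s(T')$, and hence in $\s(T)$.
\end{proof}

The next lemma spreads information from the vertex of a cone to the whole cone.

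\begin{lem}\label{vertex}
Let $R=\bigoplus_{i\geq0}R_i$ be a graded ring, and let $C,C'$ be semidualizing complexes, not assumed to be graded. If $C_\fP\simeq C'_\fP$ for all primes $\fP\supseteq R_+$, then $C\simeq L\otimes_RC'$ for an invertible module $L$.
\end{lem}

\begin{proof}
Fix a prime $\q$, and let $T$ be the localization of $R[t,t^{-1}]$ at $(\q,t-1)$. Let $\iota\colon R\to T$ be the natural map, and define $\alpha\colon R\to T$ by $\alpha(x)=xt^i$ for $x\in R_i$. Both maps are flat. They agree after composition with the map $T\to R_\q$ given by $t\mapsto1$, which is local of finite flat dimension. So~\ref{facts}(a) gives $T\otimes_\alpha C\simeq T\otimes_\iota C$, and the same holds for $C'$.

The prime $\alpha^{-1}(\q T)$ is contained in $(\q\cap R_0)+R_+$. By hypothesis, $T\otimes_\alpha C$ and $T\otimes_\alpha C'$ therefore become isomorphic over $T_{\q T}$. Applying~\ref{facts}(a) to the flat local map $R_\q\to T_{\q T}$ induced by $\iota$, we get $C_\q\simeq C'_\q$. As $\q$ is arbitrary, $L=\rhom_R(C',C)$ is an invertible module and evaluation $L\otimes_RC'\to C$ is an isomorphism.
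\end{proof}

\begin{para}\label{pfglobal}\emph{(Proof of Theorem~\ref{global}.)}
The map is well defined and order-respecting by~\ref{kunneth}, since twisting by invertible modules does not affect $\tri$. It sends modules to modules because $W$ is flat over $\zz$.

Let $C$ be a semidualizing $R$-complex. For $\p\in\spec(A)$, put $\fP=\p+R_+$. Lemma~\ref{local} gives
\[
C_\fP\simeq(K(\p)\boxtimes W(\p))_\fP
\]
for a semidualizing $A_\p$-complex $K(\p)$ and a unique class $[W(\p)]\in\s_0(B)$. By uniqueness, $W(\q)\cong W(\p)$ whenever $\q\subseteq\p$. As $\spec(A)$ is connected, $W=W(\p)$ is independent of $\p$. Since $\HH_i(C)_\fP\cong(\HH_i(K(\p))\otimes_\zz W)_\fP$, Nakayama's lemma shows that $\HH_i(K(\p))=0$ whenever $\HH_i(C)=0$.

Let $R'$ be the localization of $R$ at $1+R_+$. Its maximal ideals contain $R_+$, and it maps onto $A$. Set $H=R'\otimes_R\rhom_R(A\boxtimes W,C)$ and $K=A\lotimes_{R'}H$. By~\ref{facts}(b) we have $H_\fP\simeq R_\fP\otimes_{A_\p}K(\p)$, and so $K_\p\simeq K(\p)$. The vanishing just noted shows first that $H$, and then that $K$, is homologically finite. It also shows that $K$ is a module if $C$ is one. By~\ref{facts}(a), the complex $K$ is semidualizing. Lemma~\ref{vertex} gives $C\simeq L\otimes_R(K\boxtimes W)$ with $L$ invertible. After moving the invertible $A$-module $A\otimes_RL$ from $L$ to $K$, we have $[L]\in\NPic(R)$. This proves both surjectivity statements.

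Now consider any isomorphism $C\simeq L\otimes_R(K\boxtimes W)$ with $[L]\in\NPic(R)$. Lemma~\ref{local} shows that $C$ determines $W$. By~\ref{facts}(b) it then determines $K\simeq A\lotimes_R\rhom_R(A\boxtimes W,C)$ and $L\simeq\rhom_R(K\boxtimes W,C)$. This proves injectivity.

Finally, suppose that $[K\boxtimes W]\tri[K'\boxtimes W']$. Lemma~\ref{local} gives $[W]\tri[W']$ and $[K_\p]\tri[K'_\p]$ for every $\p$. The complex $\rhom_A(K',K)\boxtimes\Hom_B(W',W)$ has bounded homology by~\ref{kunneth}, and its second factor is a semidualizing module. As above, it follows that $\rhom_A(K',K)$ has bounded homology. Biduality can now be checked locally, so $[K]\tri[K']$.\qed
\end{para}

\begin{para}\emph{(Proof of Theorem~\ref{thmA}.)}
Only the last assertion remains. A reduced ring is \emph{seminormal} if every solution of $b^3=c^2$ has the form $(b,c)=(a^2,a^3)$; the element $a$ is then unique. By Swan~\cite{Sw}, the map $\Pic(A)\to\Pic(A[t])$ is bijective exactly when $A_{\mathrm{red}}$ is seminormal, and seminormality passes to polynomial rings and localizations.

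Since $r>0$, the polynomial ring $A[X_{11}]$ is a graded retract of $R$. So $\NPic(R)=0$ forces $A_{\mathrm{red}}$ to be seminormal.

For the converse we may assume that $A$ is seminormal, as $\Pic$ is unchanged modulo nilpotent ideals. For each $r$-minor $\delta$, the ring $R_\delta$ is a localization of a polynomial ring over $A$ by~\cite[(6.4)]{BV}, and so it is seminormal. The map $A\to R$ is flat with Cohen-Macaulay fibres, in which the ideal of $r$-minors has height $m+n-2r+1\geq3$. This ideal thus has grade at least $3$ in $R$, so $R$ is the ring of sections over $\bigcup_\delta\spec(R_\delta)$. The local solutions $a$ glue by uniqueness, and hence $R$ is seminormal.

Now use the Swan-Weibel homotopy trick. The evaluations $R[t]\to R$ at $0$ and at $1$ induce the same map on Picard groups. Compose them with the map $R\to R[t]$ that sends $x\in R_i$ to $xt^i$. This shows that the identity of $\Pic(R)$ is induced by $R\to A\to R$, so $\NPic(R)=0$.\qed
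\end{para}

Taking $B=\zz[t]$ in Theorem~\ref{global} answers~\cite[(3.16)]{SW}.

\begin{cor}
For a ring $A$ with connected spectrum, each of the maps $\s_0(A)\to\s_0(A[t])$ and $\s(A)\to\s(A[t])$ is bijective if and only if $A_{\mathrm{red}}$ is seminormal.\qed
\end{cor}

\section{Analysis of trivial extensions}\label{sec5}

In this section $(-)^\vee=\Hom_k(-,k)$. If $C$ is a semidualizing module over a finite-dimensional local $k$-algebra $S$, then so is $C^\vee$, and $C\lotimes_SC^\vee\simeq S^\vee$ as in~\eqref{ev}.

\begin{thm}\label{triv}
Let $k$ be an uncountable algebraically closed field, $R$ a finite-dimensional local $k$-algebra, and $S=R\ltimes L$ for a finitely generated module $L\neq0$. The semidualizing $S$-modules are exactly
\[
S\otimes_RC\quad\text{and}\quad(S\otimes_RC)^\vee,\qquad\text{where $[C]\in\s_0(R)$ and $L\in\cA_C$.}
\]
If $L$ is decomposable, these are pairwise nonisomorphic, and $R\otimes_S(S\otimes_RC)^\vee$ is decomposable.
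\end{thm}

\begin{proof}
The listed modules are semidualizing by~\ref{defs}. Give $R$ weight $0$ and $L$ weight $1$, and let $X$ be a semidualizing $S$-module. By Lemma~\ref{grade} it has a weight grading $X=X_0\oplus\dots\oplus X_m$ with $X_0,X_m\neq0$. A nonzero $R$-linear map $X_0\to X_m$ extends by zero to an $S$-linear endomorphism of weight $m$. Since $\End_S(X)=S$, we have $m\leq1$, and since $X$ is faithful, $m=1$. Shift $X'=X^\vee$ so that it too has weights $0$ and $1$.

In the derived category of graded $S$-modules, let $U$ and $U'$ be the cones of $S\lotimes_RX_0\to X$ and $S\lotimes_RX'_0\to X'$. Their homology has weight $1$, so the homology of $U\lotimes_SU'$ has weights at least $2$. On the other hand, $U\lotimes_SU'$ is an iterated cone of the four complexes
\[
S\lotimes_RX_0\lotimes_RX'_0,\qquad X_0\lotimes_RX',\qquad X\lotimes_RX'_0,\qquad X\lotimes_SX'\simeq S^\vee(-1),
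\]
whose homology has weights $0$ and $1$. Thus $U\lotimes_SU'\simeq0$, and so $U\simeq0$ or $U'\simeq0$.

After replacing $X$ by $X^\vee$ if necessary, we have $X\simeq S\lotimes_RC$ with $C=X_0$. In particular, $\tor^R_{\geq1}(L,C)=0$. By adjunction, the homothety isomorphism of $X$ is the direct sum of the natural morphisms $R\to\rhom_R(C,C)$ and $L\to\rhom_R(C,C\otimes_RL)$. So $C$ is semidualizing and $L\in\cA_C$.

The module $R\otimes_S(S\otimes_RC)\cong C$ is indecomposable. The module $R\otimes_S(S\otimes_RC)^\vee$ is dual to the annihilator of $L$ in $S\otimes_RC$, so it has $(L\otimes_RC)^\vee$ as a summand. The last assertions follow.
\end{proof}

We now construct modules whose membership in Auslander classes can be prescribed at will. The starting point is a periodic acyclic complex whose dual is not acyclic. Acyclic complexes with non-acyclic duals were found by Jorgensen and \c Sega~\cite{JS}. The use of $2\times2$ matrices over rings with radical cube zero follows their work and that of Gasharov and Peeva~\cite{GP}.

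\begin{lem}\label{seed}
Over any field $k$ there are a local algebra $\Lambda$ of length $12$ and a $2\times2$ matrix $d$ over $\Lambda$ with $d^2=0$ such that
\[
T=\cdots\xrightarrow{d}\Lambda^2\xrightarrow{d}\Lambda^2\xrightarrow{d}\cdots
\]
is acyclic and $T^*=\Hom_\Lambda(T,\Lambda)$ is not. Moreover, $\s_0(\Lambda)$ consists of the two distinct classes $[\Lambda]$ and $[\Lambda^\vee]$.
\end{lem}

\begin{proof}
Let $G$ be the quotient of $k[a,b,c,e]$ by all cubic monomials and the quadrics
\[
b^2,\quad c^2,\quad ae,\quad a^2+bc,\quad e^2+bc,\quad ab+be,\quad ac+ce.
\]
Then $G_2$ has basis $a^2,ab,ac$, and $\dim_kG=8$. The matrix $d=\left(\begin{smallmatrix}a&b\\c&e\end{smallmatrix}\right)$ has square zero. Multiplying its first column by $a,b,c,e$ and its second by $a,b$ gives
\[
(a^2,ac),\quad(ab,-a^2),\quad(ac,0),\quad(0,-ac),\quad(ab,0),\quad(0,-ab).
\]
These vectors span $G_2\oplus G_2$. So $d$ has $k$-rank $8$ on $G^2$, and it is exact there.

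Let $N$ be the $G$-module with basis $u_1,u_2,w_1,w_2$ in which
\[
au_1=cu_2=w_1,\qquad bu_1=eu_2=w_2,
\]
and all other products of a variable with a basis vector vanish. On $N^2$, the matrix $d$ sends $(u_1,0),(u_2,0),(0,u_1),(0,u_2)$ to $(w_1,0),(0,w_1),(w_2,0),(0,w_2)$, so it is exact. The image of its transpose is spanned by $(w_1,w_2)$, so the transpose is not exact. Thus $\Lambda=G\ltimes N$ has the first property.

Put the $u_i$ in degree $1$ and the $w_i$ in degree $2$, so that $\Lambda$ has Hilbert function $(1,6,5)$. If $x\in\Lambda_1$ is in the socle, exactness makes $(x,0)$ a $k$-linear combination of the columns of $d$, and so $x=0$. Hence $\Lambda^\vee$ needs exactly $5$ generators. If $C$ is semidualizing, then $C\otimes_\Lambda C^\vee\cong\Lambda^\vee$. As $5$ is prime, $C$ or $C^\vee$ is cyclic and, being faithful, is isomorphic to $\Lambda$.
\end{proof}

\begin{para}\label{constr}
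Fix $n\geq1$ and set $R=\Lambda^{\otimes n}$. For $I\subseteq\{1,\dots,n\}$, let $E_I$ be the semidualizing $R$-module whose $i$th tensor factor is $\Lambda^\vee$ for $i\in I$ and $\Lambda$ otherwise.

View $T$ and $T^*$ as $\zz/2$-graded complexes. For $J\subseteq\{1,\dots,n\}$, form the $\zz/2$-graded tensor product over $k$ whose $i$th factor is $T$ for $i\in J$ and $T^*$ otherwise. Unfold it to a $2$-periodic complex $T_J$ of finite free $R$-modules. The tensor factors of $T_J\otimes_RE_I$ are as follows.
\[
\begin{array}{c|cc}
&i\in I&i\notin I\\ \hline
i\in J&(T^*)^\vee&T\\
i\notin J&T^\vee&T^*
\end{array}
\]
The acyclic entries are exactly those off the diagonal. By the K\"unneth formula,
\begin{equation}\label{key}\tag{\ref{constr}.1}
T_J\otimes_RE_I\text{ is acyclic if and only if }I\neq J.
\end{equation}

Let $J\neq\emptyset$. Then $T_J$ is acyclic; let $L_J$ be the cokernel of one of its differentials. We claim that $L_J\in\cA_{E_I}$ if and only if $I\neq J$. By~\eqref{key}, the module $\tor_i^R(L_J,E_I)$ is nonzero for infinitely many $i$ when $I=J$, and it vanishes for all $i\geq1$ when $I\neq J$. In the second case, the right half of $T_J$ gives a quasi-isomorphism $L_J\to F$, where $F$ is a bounded above complex of finite free modules, and this remains a quasi-isomorphism after tensoring with $E_I$. The terms of $E_I\otimes_RF$ are acyclic for $\Hom_R(E_I,-)$, so
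\[
\rhom_R(E_I,E_I\otimes_RL_J)\simeq\Hom_R(E_I,E_I\otimes_RF)\cong F\simeq L_J
\]
by the natural maps. This proves the claim.

Given a family $\cF$ of subsets of $\{1,\dots,n\}$ with $\emptyset\in\cF$, set
\[
L_\cF=R^2\oplus\bigoplus_{J\notin\cF}L_J,\qquad S_\cF=R\ltimes L_\cF.
\]
Then $L_\cF$ is decomposable, and $L_\cF\in\cA_{E_I}$ if and only if $I\in\cF$.
\end{para}

\begin{prop}\label{family}
Over any field $k$, the ring $S=S_\cF$ has exactly $2\card\cF$ semidualizing modules, namely $C_I=S\otimes_RE_I$ and $C_I^\vee$ for $I\in\cF$. For members $J\subseteq I$ of $\cF$, one has $[C_I]\tri[C_J]$ if and only if $I\smallsetminus J\in\cF$.
\end{prop}

\begin{proof}
The construction commutes with field extensions. By~\ref{facts}(a) we may thus assume that $k$ is uncountable and algebraically closed. By Corollary~\ref{field} and Lemma~\ref{seed}, the $E_I$ list $\s_0(R)$ without repetition. Theorem~\ref{triv} gives the first assertion.

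We have $E_I\simeq E_J\lotimes_RE_{I\smallsetminus J}$. If $I\smallsetminus J\in\cF$, base change and~\ref{facts}(b) give $[C_I]\tri[C_J]$. Conversely, suppose that $C_I\simeq C_J\lotimes_SY$ with $Y$ semidualizing. Then $Y$ is a module, and $E_I\cong E_J\otimes_R(R\otimes_SY)$, so $R\otimes_SY$ is indecomposable. By Theorem~\ref{triv}, we have $Y\cong C_{J'}$ for some $J'\in\cF$. Applying $R\lotimes_S-$ gives $E_I\simeq E_J\lotimes_RE_{J'}$. The uniqueness in~\ref{facts}(b) forces $J'=I\smallsetminus J$.
\end{proof}

Before proving Theorem~\ref{thmC}, we note two further uses of these complexes.

\begin{ex}\label{flat}
Theorem~\ref{thmB} might suggest that $\s(S)\approx\s(A)\times\s(S/\n S)$ for a flat local homomorphism $(A,\n)\to S$ of complete rings with the same algebraically closed residue field. This fails for $A=\cc[z]/(z^2)$. With $k=\cc$, set $P=\Lambda[z]/(z^2)$ and $S=P\ltimes(P\oplus\Lambda^2)$, where $z$ acts on $\Lambda^2$ by $d$. Since $d$ is exact, $S$ is free over $A$. We have $\s_0(P)=\{[P],[P\otimes_\Lambda\Lambda^\vee]\}$, and $P\oplus\Lambda^2$ lies in both Auslander classes because it is free over $\Lambda$. So $\card\s(S)=4$ by Theorem~\ref{triv}. The closed fibre is $\Lambda\ltimes(\Lambda\oplus\Coker d)$, which has only $2$ semidualizing modules because $\Coker d\notin\cA_{\Lambda^\vee}$. The ring $A$ has only one.
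\end{ex}

\begin{ex}
Take $n=2$ and $\cF=\{\emptyset,\{1,2\}\}$. The inclusion $\Lambda\to R$ of the first factor is flat. Since $S_\cF\in\cA_{R^\vee}$, the $R$-module $S_\cF$ has finite G-dimension~\cite[(4.1.7)]{AF}. However, $\tor^\Lambda_i(S_\cF,\Lambda^\vee)\cong\tor_i^R(S_\cF,E_{\{1\}})$ is nonzero for infinitely many $i$, so $S_\cF$ has infinite G-dimension over $\Lambda$. Thus local homomorphisms of finite G-dimension are not closed under composition. This answers a question of Avramov and Foxby~\cite{AF}.
\end{ex}

\begin{para}\emph{(Proof of Theorem~\ref{thmC}.)}
(a) Proposition~\ref{family} realizes every positive even integer, and $S=k$ realizes $1$. No other value occurs, by~\ref{facts}(c).

(b) Let $n=3$, and let $\cF$ consist of all subsets except $\{2,3\}$. Proposition~\ref{family} shows that $[C_{\{1,2,3\}}]\tri[C_{\{1,2\}}]$ and $[C_{\{1,2\}}]\tri[C_{\{1\}}]$ hold, while $[C_{\{1,2,3\}}]\tri[C_{\{1\}}]$ does not.

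(c) By Lech~\cite{Le}, a complete local $\qq$-algebra of positive depth is the completion of a local domain. Let $(B,\m)$ be a local domain with completion $\cc[\![t,y,z]\!]/(y,z)^2$. It has no dualizing module: such a module would have rank one, and this would make $\comp B$ generically Gorenstein. Choose $x\in\m$ congruent to $t$ modulo $\m^2\comp B$. Then $B'=B/xB\cong\cc[y,z]/(y,z)^2$ has type $2$, so its semidualizing modules are $B'$ and its dualizing module $\omega$.

Carry out~\ref{constr} over $k=\qq$, with $\card\cF$ equal to the given integer, and set
\[
S=(R\otimes_\qq B)\ltimes\bigl((L_\cF\otimes_\qq B)\oplus(R\otimes_\qq\m)\bigr).
\]
This local ring is finite and torsion-free over $B$. So it is Cohen-Macaulay of dimension one, and $x$ is $S$-regular. As an $R$-module, $S$ is a direct sum of copies of $R$ and $L_\cF$. Hence $S\otimes_RE_I$ is semidualizing for each $I\in\cF$.

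We have $S'=S/xS=R'\ltimes L'$, where
\[
R'=R\otimes_\qq B',\qquad L'=(L_\cF\otimes_\qq B')\oplus(R\otimes_\qq\m/x\m).
\]
By Corollary~\ref{field} over $\cc$, the semidualizing $R'$-modules are the $E_I\otimes_\qq B'$ and the $E_I\otimes_\qq\omega$. The module $L'$ is in the Auslander class of $E_I\otimes_\qq B'$ exactly when $I\in\cF$. The image of $x$ spans a summand of $\m/x\m$ isomorphic to the residue field, so $\tor_1^{R'}(L',E_I\otimes_\qq\omega)\neq0$ for all $I$. By Theorem~\ref{triv}, the set $\s_0(S')$ consists of the distinct classes of $S'\otimes_RE_I$ and their $\cc$-duals, for $I\in\cF$.

Suppose that the dual of $S'\otimes_RE_I$ is the reduction of a semidualizing $S$-module $Y$. Then $D=(S\otimes_RE_I)\lotimes_SY$ has finite type, and $S'\lotimes_SD$ is the dualizing module of $S'$. By Nakayama's lemma, $D$ is a module on which $x$ is regular, and so it is dualizing for $S$. The quotient $B$ of $S$ would then have a dualizing module, a contradiction. Since $\s_0(S)\to\s_0(S')$ is injective, $\card\s_0(S)=\card\cF$.

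(d) This part rests on the example of Dutta, Hochster and McLaughlin~\cite{DHM}, which also underlies the recent counterexamples of Ma~\cite{Ma}. Let $Q$ be the localization of $k[x,y,u,v]/(xy-uv)$ at the origin, and let $\p=(x,u)$. They construct a $Q$-module $N$ of length $15$ and finite projective dimension with
\[
\sum_i(-1)^i\len\tor_i^Q(N,Q/\p)=-1.
\]
The modules $\p$ and $\p^*=\Hom_Q(\p,Q)\cong(x,v)$ are maximal Cohen-Macaulay, so they are Tor-independent of $N$. The exact sequences
\[
0\to\p\to Q\to Q/\p\to0,\qquad0\to\p^*\to Q^2\to\p\to0
\]
give $\len(N\otimes_Q\p)=16$ and $\len(N\otimes_Q\p^*)=14$.

The ring $P=Q\ltimes\p$ is Cohen-Macaulay. Its dualizing module $\omega=\Hom_Q(P,Q)$ is isomorphic to $Q\oplus\p^*$ over $Q$. The $P$-module $M=P\otimes_QN$ has finite projective dimension, and
\[
\len(M)=15+16=31,\qquad\len(M\otimes_P\omega)=15+14=29.
\]
Choose a system of parameters $\mathbf f$ of $P$ that annihilates $M$, and set $S=(P/(\mathbf f))\ltimes M$. This finite-dimensional local $k$-algebra has finite flat dimension over $P$. By~\ref{facts}(a), the module
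\[
C=S\otimes_P\omega\cong(\omega/\mathbf f\omega)\oplus(M\otimes_P\omega)
\]
is semidualizing. Since $\omega/\mathbf f\omega\cong(P/(\mathbf f))^\vee$, we get $\len(C)=\len(S)-2$.\qed
\end{para}

\end{document}
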